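\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sq}{\mathbb S}
\newcommand{\BH}{\mathbf H}
\newcommand{\BM}{\mathbf M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\gz}{\mathfrak z}
\newcommand{\Ps}{\mathcal P_{\mathrm{semi}}}
\newcommand{\Pw}{\mathcal P_{\mathrm{Weyl}}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\nrad}{\mathrm{nrad}}
\newcommand{\Yi}{Y_{\mathrm{in}}}
\newcommand{\Yo}{Y_{\mathrm{out}}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the Laptev--Solomyak theorem]{On the Laptev--Solomyak theorem for two-dimensional Schr\"odinger operators: an elementary proof}
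\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J10; 35P20}
\keywords{Schr\"odinger operator in the plane; negative eigenvalues; Weyl asymptotics; Bessel's inequality}

\begin{abstract}
Laptev and Solomyak found conditions on a potential $V\ge0$ in the plane under which $-\Delta-\alpha V$ has $O(\alpha)$ negative eigenvalues, and described the behavior of their number as $\alpha\to\infty$. We give a short proof of their theorem. Its main ingredient, the Laptev--Netrusov estimate, is derived from Bessel's inequality and a partition of the real line. The asymptotic formulas then follow by a single approximation of the potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Consider in $L_2(\R^2)$ the operator
\[
 \BH_{\alpha V}=-\Delta-\alpha V,
\]
where $V\ge0$ is locally integrable and $\alpha>0$. The symbol $N_-$ will denote the total multiplicity of the negative spectrum. Let $\Ps$ be the class of potentials for which $N_-(\BH_{\alpha V})=O(\alpha)$ as $\alpha\to\infty$, and let $\Pw\subset\Ps$ consist of the integrable potentials for which
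\begin{equation}\label{weyl}
 \lim_{\alpha\to\infty}\alpha^{-1}N_-(\BH_{\alpha V})=\frac1{4\pi}\int_{\R^2}V\,dx .
\end{equation}

Sufficient conditions for $V\in\Ps$ go back to Solomyak \cite{S} and to Birman and Laptev \cite{BL}, who also showed that the two classes differ. Further estimates were found in \cite{GN}, and radial potentials were treated completely in \cite{LS1}. The theorem of Laptev and Solomyak \cite{LS2}, which is our subject, concerns potentials without symmetry.

The proof in \cite{LS2} rests on the estimate of Laptev and Netrusov \cite{LN}, on one-dimensional estimates and an asymptotic theorem from \cite{BL}, and on perturbation theory in weak Schatten classes. Shargorodsky \cite[Section 7]{Sh} later strengthened the eigenvalue estimate by passing to Orlicz norms, within the Birman--Solomyak method of piecewise approximation.

The proof below uses none of these results. Apart from the variational principle and the one-dimensional Hardy inequality, we quote only the classical Weyl law: \emph{\eqref{weyl} holds if $V\ge0$ is continuous and compactly supported} \cite[Theorem XIII.79]{RS}.

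The main simplification concerns the Laptev--Netrusov estimate (Proposition \ref{nonrad}). We subdivide the radial variable only, and on each piece we suppress a few angular harmonics. After that, the density of any system with orthonormal gradients is exponentially integrable on every circle, and H\"older's inequality finishes the proof. No covering lemma, two-dimensional embedding theorem or interpolation is involved. A second simplification concerns the asymptotics: we compare the potential energy directly with a form that splits into two known ones.

Several of the devices are borrowed. Separating the radial component of the test function is the approach of \cite{S,BL}. The rule that defines our partition is the one used by Weidl \cite{W} for the critical Lieb--Thirring inequality on the line. Splitting a density into low and high frequencies, with Bessel's inequality for the former, is Rumin's method \cite{R}, and its use for counting eigenvalues is due to Frank \cite{F}; see also \cite{BRT}. Arora, Nam and Nguyen \cite{ANN} obtained in this way the exponential integrability of densities in bounded planar domains, and theirs is the argument closest to ours. What we add is to run it on each circle separately, with a frequency threshold dictated by the potential. The one-dimensional Proposition \ref{radial} is known \cite{BS,BL,Sh}, and we include a proof along the usual lines.

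\subsection{Formulation of the main result}
Let $(r,\vartheta)$ be polar coordinates, $\vartheta\in\Sq=\R/2\pi\Z$, and let $\av{\,\cdot\,}$ denote the mean value over $\Sq$. Put $V_\rad=\av V$, $V_\nrad=V-V_\rad$, and
\begin{equation}\label{G}
 G_V(t)=e^{2t}V_\rad(e^t),\qquad t\in\R .
\end{equation}
With a locally integrable $G\ge0$ on $\R$ we associate the operator
\[
 \BM_{\alpha G}\varphi=-\varphi''-\alpha G\varphi,\qquad \varphi(0)=0,
\]
and the sequence $\gz(G)=\{\zeta_j\}_{j\ge0}$, where
\[
 \zeta_0=\int_{|t|<1}G\,dt,\qquad \zeta_j=\int_{e^{j-1}<|t|<e^j}|t|\,G\,dt\quad(j\ge1).
\]
For such a sequence let
\[
 n_+(\varepsilon,\gz)=\#\{j:\zeta_j>\varepsilon\},\qquad
 \|\gz\|_{1,\infty}=\sup_{\varepsilon>0}\varepsilon\, n_+(\varepsilon,\gz).
\]
We write $\gz\in\ell_{1,\infty}$ if this supremum is finite, and $\gz\in\ell_{1,\infty}^\circ$ if, in addition, $\varepsilon\, n_+(\varepsilon,\gz)\to0$ as $\varepsilon\to0$. The condition on the non-radial part is that, for some $p>1$,
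\begin{equation}\label{cond}
 \|V_\nrad\|_{L_1(\R_+,L_p(\Sq))}=\int_0^\infty\|V_\nrad(r,\cdot)\|_{L_p(\Sq)}\,r\,dr<\infty .
\end{equation}
By H\"older's inequality, we may assume that $p<\infty$.

\begin{thm}[Laptev and Solomyak]\label{main}
Let $V\ge0$ satisfy \eqref{cond}. If $\gz(G_V)\in\ell_{1,\infty}$, then $V\in\Ps$, and for all $\alpha>0$
\begin{equation}\label{estim}
 N_-(\BH_{\alpha V})\le1+C(p)\,\alpha\Bigl(\|V_\nrad\|_{L_1(\R_+,L_p(\Sq))}+\|\gz(G_V)\|_{1,\infty}\Bigr).
\end{equation}
In this case also
\begin{equation}\label{asymp}
\begin{aligned}
 \limsup_{\alpha\to\infty}\frac{N_-(\BH_{\alpha V})}\alpha&=\frac1{4\pi}\int_{\R^2}V\,dx+\limsup_{\alpha\to\infty}\frac{N_-(\BM_{\alpha G_V})}\alpha,\\
 \liminf_{\alpha\to\infty}\frac{N_-(\BH_{\alpha V})}\alpha&=\frac1{4\pi}\int_{\R^2}V\,dx+\liminf_{\alpha\to\infty}\frac{N_-(\BM_{\alpha G_V})}\alpha .
\end{aligned}
\end{equation}
Under the assumption \eqref{cond} alone, $V\in\Pw$ if and only if $\gz(G_V)\in\ell_{1,\infty}^\circ$.
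\end{thm}

\begin{rem}
In the preprint of \cite{LS2} the factor in \eqref{G} is printed as $e^{2|t|}$. This is a misprint: the substitution $r=e^t$ made there gives $e^{2t}$, as in \cite{Sh}. Since $e^{2t}\le e^{2|t|}$, the estimate \eqref{estim} implies its printed version. The asymptotic statements do require $e^{2t}$. For instance, let $V=r^2/(\ln^2r\,\ln|\ln r|)$ for $r<e^{-e}$ and $V=0$ elsewhere. This bounded, compactly supported potential obeys \eqref{weyl}, whereas the printed factor would give $\zeta_j\sim1/j$.
\end{rem}

\section{Auxiliary material}

\subsection{Forms on the cylinder and their counting function}\label{count}
Let $X$ be the space of compactly supported Lipschitz functions $u(t,\vartheta)$ on $\R\times\Sq$. For $F\ge0$ locally integrable on this cylinder, put
\[
 \bd[u]=\int_\R\av{|\partial_tu|^2+|\partial_\vartheta u|^2}\,dt,\qquad
 \bb_F[u]=\int_\R\av{F|u|^2}\,dt .
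\]
The form $\bd$ is positive definite on $X$. Given a non-negative quadratic form $\bb$ on $X$ and a subspace $Y\subset X$, let $n(\bb,Y)$ be the supremum of the dimensions of those subspaces of $Y$ on which $\bb[u]>\bd[u]$ for $u\ne0$. We abbreviate $n(\bb)=n(\bb,X)$. This quantity is monotone in $\bb$ and in $Y$, and has the following standard properties.
\begin{enumerate}
\item[(i)] Imposing $k$ linear conditions on $Y$ lowers $n(\bb,Y)$ by at most $k$.
\item[(ii)] If $Y=Y_1\oplus Y_2$, the sum being orthogonal for both $\bd$ and $\bb$, then $n(\bb,Y)=n(\bb,Y_1)+n(\bb,Y_2)$.
\item[(iii)] If $\sqrt{\bb}\le\sqrt{\bb_1}+\sqrt{\bb_2}$ and $0<\delta<1$, then
\[
 n(\bb)\le n\bigl((1-\delta)^{-2}\bb_1\bigr)+n(\delta^{-2}\bb_2).
\]
\end{enumerate}
All three are statements of finite-dimensional linear algebra. In (iii), for example, on any finite-dimensional subspace the inequalities $\bb_1\le(1-\delta)^2\bd$ and $\bb_2\le\delta^2\bd$ can be secured by as many linear conditions as the right-hand side indicates, and together they give $\bb\le\bd$.

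\subsection{Reduction of the problem to the cylinder}
The substitution $r=e^t$ identifies $X$ with a dense subspace of $H^1(\R^2)$, namely the Lipschitz functions with compact support in $\R^2\setminus\{0\}$. Put
\[
 W(t,\vartheta)=e^{2t}V(e^t,\vartheta),\qquad\text{so that}\quad \av W=G_V .
\]
Then $\int|\nabla u|^2dx=2\pi\bd[u]$ and $\int V|u|^2dx=2\pi\bb_W[u]$. Let $X_0\subset X$ consist of the functions of $t$ alone that vanish at $t=0$. By the variational principle,
\begin{equation}\label{var}
 N_-(\BH_{\alpha V})=n(\alpha\bb_W),\qquad N_-(\BM_{\alpha G})=n(\alpha\bb_G,X_0).
\end{equation}

For arbitrary locally integrable potentials we take \eqref{var} as the definition of $N_-$. This agrees with the operator meaning as soon as the right-hand sides are finite for all $\alpha$. Indeed, the closure in $H^1(\R^2)$ of the form $\int V|u|^2dx$, $u\in X$, then defines a non-negative operator whose spectral projection for $(\alpha^{-1},\infty)$ has finite rank for every $\alpha$. This operator is therefore compact. Hence the form of $\BH_{\alpha V}$ is semibounded and closed on $H^1(\R^2)$, and $X$ is a core for it. The same applies to $\BM_{\alpha G}$.

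\section{Proof of Theorem \ref{main}}

\subsection{Splitting of the quadratic forms}
For $u\in X$ we write throughout
\[
 u=\varphi+v,\qquad \varphi=\av u,\qquad v\in X_1:=\{v\in X:\av v\equiv0\}.
\]
We have $\bd[u]=\bd[\varphi]+\bd[v]$, and $X_0\oplus X_1$ has codimension one in $X$. So, by (i) and (ii), if a form satisfies $\bb[u]\le\bb_{F_0}[\varphi]+\bb_{F_1}[v]$, then
\begin{equation}\label{split}
 n(\bb)\le1+n(\bb_{F_0},X_0)+n(\bb_{F_1},X_1).
\end{equation}
The next two propositions estimate the two terms on the right.

\begin{prop}\label{radial}
Let $G\ge0$ be locally integrable on $\R$, and $\gz=\gz(G)$. Then
\begin{equation}\label{lower}
 n_+(10/\alpha,\gz)\le1+3\,n(\alpha\bb_G,X_0).
\end{equation}
If $\gz\in\ell_{1,\infty}$, then
\begin{equation}\label{upper}
 n(\alpha\bb_G,X_0)\le36\Bigl(\alpha\|\gz\|_{1,\infty}\,n_+\bigl(\tfrac1{40\alpha},\gz\bigr)\Bigr)^{1/2}\le228\,\alpha\|\gz\|_{1,\infty}.
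\end{equation}
Consequently, $n(\alpha\bb_G,X_0)=o(\alpha)$ if and only if $\gz\in\ell^\circ_{1,\infty}$. In particular, this holds if $G$ has compact support.
\end{prop}

\begin{proof}
It suffices to prove the inequalities for $\alpha=1$. Put $J_0=(0,1)$ and $J_j=(e^{j-1},e^j)$ for $j\ge1$. Then
\begin{equation}\label{mass}
 e^{-j}\zeta_j\le\int_{|t|\in J_j}G\,dt\le e^{1-j}\zeta_j,\qquad j\ge0 .
\end{equation}

For $j\ge1$, let $\varphi_j$ be the even function that equals $1$ on $J_j$, vanishes for $|t|\notin(e^{j-2},e^{j+1})$, and is linear in between. Then $\bd[\varphi_j]=2e^{-j}(e^2+1)/(e-1)<10e^{-j}$. Hence $\bb_G[\varphi_j]>\bd[\varphi_j]$ whenever $\zeta_j>10$. For indices congruent modulo $3$ the supports do not overlap, and \eqref{lower} follows.

To prove \eqref{upper}, let $G_0$ equal $G$ on those intervals $\pm J_j$ for which $\zeta_j\le1/40$, and $0$ elsewhere. By \eqref{mass}, the function $g(t)=\int_t^\infty G_0$ satisfies $tg(t)\le e^2/(40(e-1))<1/8$ for $t>0$. For $\varphi\in X_0$, integration by parts and Hardy's inequality $\|\varphi/t\|_{L_2(\R_+)}\le2\|\varphi'\|_{L_2(\R_+)}$ give
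\[
 \int_0^\infty G_0|\varphi|^2dt=\int_0^\infty g\,(|\varphi|^2)'dt\le\frac14\int_0^\infty\frac{|\varphi\varphi'|}t\,dt\le\frac12\int_0^\infty|\varphi'|^2dt .
\]
The negative half-line is treated in the same way, so $\bb_{G_0}\le\bd/2$ on $X_0$.

Now let $J=\pm J_j$ with $\zeta_j>1/40$. Going from left to right, cut $J$ into intervals $I$ with $|I|\int_IG=1/2$ and a last one with $|I|\int_IG\le1/2$. The Cauchy--Schwarz inequality and \eqref{mass} give
\[
 \sum_I\Bigl(|I|\int_IG\Bigr)^{1/2}\le\Bigl(|J|\int_JG\Bigr)^{1/2}\le\sqrt{e\zeta_j},
\]
so there are at most $1+\sqrt{2e\zeta_j}\le9\sqrt{\zeta_j}$ intervals. If $\varphi$ vanishes at the left end of $I$, then $\int_IG|\varphi|^2\le\frac12\int_I|\varphi'|^2$. Under all these conditions $\bb_G[\varphi]\le\bd[\varphi]$, and therefore
\[
 n(\bb_G,X_0)\le18\sum_{\zeta_j>1/40}\sqrt{\zeta_j}.
\]
The $k$-th largest term of $\gz$ is at most $\|\gz\|_{1,\infty}/k$. Since $\sum_{k\le K}k^{-1/2}\le2\sqrt K$, we obtain \eqref{upper}.
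\end{proof}

For functions on the cylinder we use the norm
\[
 \|F\|_*=\int_\R\av{|F|^p}^{1/p}dt .
\]
The following statement is the form of the Laptev--Netrusov estimate that we need.

\begin{prop}\label{nonrad}
If $F\ge0$ and $1<p<\infty$, then $n(\bb_F,X_1)\le C_p\|F\|_*$.
\end{prop}

\begin{proof}
Let $f>0$ be any integrable function on $\R$ such that $f\ge\av{F^p}^{1/p}$. It suffices to show that $n(\bb_F,X_1)\le C_p\int f\,dt$.

\emph{Step 1: the partition.} Starting from $t_0=0$ and moving in both directions, choose intervals $I_k=[t_k,t_{k+1}]$, $k\in\Z$, such that
\[
 \lambda_k:=\int_{I_k}f\,dt=\frac1{|I_k|}.
\]
Their lengths are at least $(\int f)^{-1}$, so they cover $\R$, and $\sum_k\lambda_k=\int f$. Let $u_m(t)=\av{u\,e^{-im\vartheta}}$ be the Fourier coefficients of $u$, and let $Y\subset X_1$ be defined by the conditions
\[
 u_m(t_k)=0\qquad\text{for }0<|m|\le\lambda_k,\quad k\in\Z .
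\]
There are at most $2\int f$ of them. By (i), it remains to estimate $n(\bb_F,Y)$.

Put $\bd_k[u]=\sum_m\int_{I_k}(|u_m'|^2+m^2|u_m|^2)\,dt$, so that $\bd=\sum_k\bd_k$. For $u\in Y$ and $t\in I_k$ we claim that
\begin{equation}\label{trace}
 \sum_{m\ne0}(|m|+\lambda_k)\,|u_m(t)|^2\le4\,\bd_k[u].
\end{equation}
Indeed, if $0<|m|\le\lambda_k$, then $u_m(t_k)=0$, and so $\lambda_k|u_m(t)|^2\le\int_{I_k}|u_m'|^2$. If $|m|>\lambda_k$, then
\[
 |m|\,|u_m(t)|^2\le|m|\int_{I_k}\bigl(\lambda_k|u_m|^2+2|u_mu_m'|\bigr)
 \le2\int_{I_k}\bigl(|u_m'|^2+m^2|u_m|^2\bigr).
\]

\emph{Step 2: the density.} Take an $N$-dimensional subspace of $Y$ on which $\bb_F\ge\bd$, and a $\bd$-orthonormal basis $u^1,\dots,u^N$ in it. Put
\[
 \rho=\sum_\nu|u^\nu|^2,\qquad N_k=\sum_\nu\bd_k[u^\nu],\qquad\text{so that}\quad\sum_kN_k=N .
\]
Fix $t\in I_k$ and $R\ge0$, and let $Su(\vartheta)=\sum_{0<|m|\le R\lambda_k}u_m(t)e^{im\vartheta}$. By \eqref{trace} and the Cauchy--Schwarz inequality, for $u\in Y$
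\[
 |Su(\vartheta)|^2\le4\,\bd[u]\cdot2\int_0^{R\lambda_k}\frac{dy}{y+\lambda_k}=8\ln(1+R)\,\bd[u].
\]
This bounds the norm of the linear functional $u\mapsto Su(\vartheta)$, so Bessel's inequality gives
\[
 \sum_\nu|Su^\nu(\vartheta)|^2\le8\ln(1+R)\qquad\text{for all }\vartheta .
\]
For the remaining frequencies, Parseval's identity and \eqref{trace} give
\[
 \sum_\nu\av{|u^\nu(t,\cdot)-Su^\nu|^2}\le\frac{4N_k}{(1+R)\lambda_k}.
\]
Given $s\ge0$, choose $1+R=e^{s/16}$. Then $\rho\le s+2\sum_\nu|u^\nu-Su^\nu|^2$ on the circle under consideration, whence
\[
 \av{(\rho(t,\cdot)-s)_+}\le8e^{-s/16}N_k/\lambda_k,\qquad t\in I_k .
\]
Multiply by $f(t)$, integrate over $I_k$, and sum over $k$. The factors $\lambda_k$ cancel, and we get
\begin{equation}\label{tail}
 \int_\R f\,\av{(\rho-s)_+}\,dt\le8Ne^{-s/16},\qquad s\ge0 .
\end{equation}

\emph{Step 3: H\"older's inequality.} Let $q=p/(p-1)$. Since
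\[
 \rho^q=q(q-1)\int_0^\infty s^{q-2}(\rho-s)_+\,ds,
\]
it follows from \eqref{tail} that $\int f\av{\rho^q}\,dt\le KN$, where $K=8\cdot16^{q-1}\Gamma(q+1)$. Therefore
\[
 N\le\sum_\nu\bb_F[u^\nu]=\int\av{F\rho}\,dt\le\int f\av{\rho^q}^{1/q}dt\le\Bigl(\int f\,dt\Bigr)^{1/p}(KN)^{1/q}.
\]
Thus $N\le K^{p-1}\int f$, and the proposition holds with $C_p=2+K^{p-1}$.
\end{proof}

\begin{rem}
Steps 1 and 2 do not involve $p$, and they also yield a bound in terms of the $L\log L$ norm on circles, as in \cite[Section 7]{Sh}. Let $\mathcal A(y)=e^y-1-y$ and $\mathcal B(y)=(1+y)\ln(1+y)-y$, and let $f>0$ be an integrable function with $\av{\mathcal B(F/f)}\le1$. For $\kappa=1/300$, the identity $\mathcal A(\kappa\rho)=\kappa^2\int_0^\infty e^{\kappa s}(\rho-s)_+ds$ and \eqref{tail} give $\int f\av{\mathcal A(\kappa\rho)}\,dt\le\kappa N/2$. By Young's inequality, $\kappa N\le\kappa\int\av{F\rho}\,dt\le\int f+\kappa N/2$. Hence $n(\bb_F,X_1)\le602\int f$.
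\end{rem}

\subsection{Proof of \eqref{estim}}
From now on $G=G_V$ and $\gz=\gz(G)$. By \eqref{mass}, $\int G\,dt\le5\sup_j\zeta_j\le5\|\gz\|_{1,\infty}$. Hence
\begin{equation}\label{Wnorm}
 \|W\|_*\le\|W-G\|_*+\int G\,dt\le\|V_\nrad\|_{L_1(\R_+,L_p(\Sq))}+5\|\gz\|_{1,\infty}.
\end{equation}
In particular, $\int_{\R^2}V\,dx=2\pi\int G\,dt$ is finite. Since $\bb_W[u]\le2\bb_G[\varphi]+2\bb_W[v]$, it follows from \eqref{var}, \eqref{split} and the two propositions that
\[
 N_-(\BH_{\alpha V})\le1+456\,\alpha\|\gz\|_{1,\infty}+2C_p\,\alpha\|W\|_* .
\]
Together with \eqref{Wnorm}, this is \eqref{estim}.

\subsection{Proof of \eqref{asymp}}
Fix $\delta\in(0,1)$. As $\|W\|_*<\infty$, there is a continuous, compactly supported $U\ge0$ on the cylinder with $\|W-U\|_*\le\delta^3$. Take $T>0$ such that $U=0$ for $|t|\ge T$, and let $\chi$ be the indicator function of $\{|t|<T\}$. We compare $\bb_W$ with a model form $\ba$, and control the error by a form $\bc$:
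\[
 \ba[u]=\bb_U[u]+\bb_{(1-\chi)G}[\varphi],\qquad
 \bc[u]=\int_\R\av{|W-U|\,|\chi\varphi+v|^2}\,dt .
\]
The numbers $\sqrt{\bb_W[u]}$ and $\sqrt{\ba[u]}$ are the norms in $L_2(dt\,d\vartheta/2\pi)$ of the functions $\sqrt W u$ and $\sqrt Uu+(1-\chi)\sqrt W\varphi$. The difference of these functions is $(\sqrt W-\sqrt U)(\chi\varphi+v)$. Since $(\sqrt W-\sqrt U)^2\le|W-U|$, we have
\begin{equation}\label{compare}
 \bigl|\sqrt{\bb_W}-\sqrt{\ba}\,\bigr|\le\sqrt{\bc}.
\end{equation}

The error is small. Indeed, $\bc[u]\le2\bb_{\chi\av{|W-U|}}[\varphi]+2\bb_{|W-U|}[v]$, and the first of these two potentials has compact support. By \eqref{split} and the two propositions,
\begin{equation}\label{error}
 n(\alpha\bc)\le2C_p\delta^3\alpha+o(\alpha),\qquad\alpha\to\infty .
\end{equation}

The model form splits. Let $Y\subset X$ be given by the three conditions $\varphi(-T)=\varphi(0)=\varphi(T)=0$. Writing $u=(\chi\varphi+v)+(1-\chi)\varphi$, we obtain a $\bd$-orthogonal decomposition $Y=\Yi\oplus\Yo$. The first term of $\ba$ depends only on the component in $\Yi$, and the second only on the component in $\Yo$. By (i) and (ii),
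\[
 n(\alpha\ba)=n(\alpha\bb_U)+n(\alpha\bb_G,\Yo)+O(1).
\]
In the same way, $X_0\cap Y=(X_0\cap\Yi)\oplus\Yo$ gives
\[
 0\le n(\alpha\bb_G,X_0)-n(\alpha\bb_G,\Yo)\le2+n(\alpha\bb_{\chi G},X_0)=o(\alpha).
\]
Finally, the classical Weyl law applies to the potential $r^{-2}U(\ln r,\vartheta)$ and determines the asymptotics of $n(\alpha\bb_U)$. Altogether,
\begin{equation}\label{model}
 n(\alpha\ba)=\alpha A_\delta+N_-(\BM_{\alpha G})+o(\alpha),\qquad A_\delta=\frac12\int_\R\av U\,dt .
\end{equation}
By the choice of $U$, we have $A_\delta\to\frac12\int G\,dt=\frac1{4\pi}\int_{\R^2}V\,dx$ as $\delta\to0$.

Let $\operatorname{Lim}$ stand either for $\limsup$ or for $\liminf$ as $\alpha\to\infty$, and put
\[
 h=\operatorname{Lim}\alpha^{-1}N_-(\BH_{\alpha V}),\qquad \mu=\operatorname{Lim}\alpha^{-1}N_-(\BM_{\alpha G}).
\]
Both numbers are finite. By \eqref{compare}, property (iii) applies to the pair $\alpha\bb_W$, $\alpha\ba$ in either order. In view of \eqref{error} and \eqref{model}, it gives
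\[
 h\le\frac{A_\delta+\mu}{(1-\delta)^2}+2C_p\delta,\qquad
 A_\delta+\mu\le\frac h{(1-\delta)^2}+2C_p\delta .
\]
Letting $\delta\to0$, we arrive at \eqref{asymp}.

It remains to prove the last assertion of the theorem. If $\gz\in\ell_{1,\infty}^\circ$, then $N_-(\BM_{\alpha G})=o(\alpha)$ by Proposition \ref{radial}, and \eqref{asymp} turns into \eqref{weyl}. Conversely, let $V\in\Pw$ satisfy \eqref{cond}. Since $\bb_W=\bb_G$ on $X_0$, we have $N_-(\BM_{\alpha G})\le N_-(\BH_{\alpha V})=O(\alpha)$, and \eqref{lower} shows that $\gz\in\ell_{1,\infty}$. So \eqref{asymp} is applicable, and together with \eqref{weyl} it gives $N_-(\BM_{\alpha G})=o(\alpha)$. By Proposition \ref{radial}, $\gz\in\ell_{1,\infty}^\circ$. The theorem is proved. \qed

\end{document}
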